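\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,a4wide,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\wt}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}{Remark}

\title{Sharp Rates for Approximate Optimal Designs\\
on Polytopes and Locally Polyhedral Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Castro, Gamboa, Henrion, Hess and Lasserre proved that the
moment-sum-of-squares hierarchy converges to the approximate optimal design of a
polynomial regression. We determine its worst-case speed, jointly in the
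regression degree $d$ and the relaxation order $\delta$. On every polytope, and
more generally on every locally polyhedral design space, the relative error is at
most $C(d/\delta)^4$ for $\delta\ge Cd$. The constant depends only on the
constraints. For general polytopes the best previous rate was $\delta^{-2}$. The
exponent four had been obtained under linear independence of the active
constraints, with a constant depending on the objective. Our bound is attained as
soon as the design space has a corner. We also give the sharp rate for the optimal
moments and the Christoffel polynomial, and a linear regression for which the
hierarchy is never exact.
\end{abstract}

\section{Introduction}

\subsection{Convex design theory and its relaxations}

Consider a regression model whose regressors
$\mathbf F=(\mathbf f_1,\dots,\mathbf f_p)^\top$ are polynomials of degree at most
$d$ on a compact \emph{design space} $\X\subset\R^n$. An \emph{approximate design}
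is a finitely supported probability measure $\xi$ on $\X$, and its
\emph{information matrix} is $\mathbf M(\xi)=\int\mathbf F\mathbf F^\top d\xi$.
Designs are compared through Kiefer's criteria
\[
\phi_q(M)=\Big(\tfrac1p\tr M^q\Big)^{1/q},\qquad q\in[-\infty,1],
\]
extended by continuity to $q=0$, to $q=-\infty$ and to singular matrices. The
values $q=0,-1,-\infty$ give $D$-, $A$- and $E$-optimality. Let $\rho$ be the
maximum of $\phi_q(\mathbf M(\xi))$ over all designs.

For semi-algebraic $\X$, De Castro, Gamboa, Henrion, Hess and Lasserre \cite{DC}
introduced semidefinite relaxations of this problem, indexed by an order $\delta$,
with values $\rho_\delta\ge\rho$. Their convergence theorem \cite[Section 4.4]{DC}
states that $\rho_\delta\to\rho$, and that the optimal moments and Christoffel
polynomials converge too. It does not say how large $\delta$ has to be.

\subsection{Contribution}

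This paper proves that
\begin{equation}\label{eq:intro}
\rho\le\rho_\delta\le\big(1+C(d/\delta)^4\big)\rho\qquad\text{for }\delta\ge Cd,
\end{equation}
with one constant $C$ for all degrees, regressors and criteria, whenever $\X$ has
nonempty interior and is \emph{locally polyhedral}. This class contains every
polytope. It also contains every set satisfying the linear independence constraint
qualification (LICQ), which requires the gradients of the active constraints to be
independent at each point.

Rates for $\rho_\delta$ follow from degree bounds in Putinar's Positivstellensatz,
so we compare with that literature. After a long series of works, see
\cite{FF,BS,BMP,TT,GKV,HVZ} and their references, the best bounds are those
announced, with Lean certificates, by Blomenhofer et al.\ \cite{Bl}. For a fixed
model they give
\begin{itemize}[label=$\circ$]
\item $\rho_\delta-\rho=O(\log^4\delta/\delta^2)$ in general, which also follows
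from Zhao and Gan \cite{ZG};
\item $O(\delta^{-2})$ if the \L ojasiewicz exponent of the constraints is one, as
it is for polytopes;
\item $O(\delta^{-4})$ under LICQ. The exponent four on the torus is also obtained
in \cite{ZG}.
\end{itemize}
An example in \cite{Bl} shows that, for polynomial optimization, the second rate
cannot be improved under that hypothesis alone.

We go beyond these results in two ways. First, the exponent passes from two to four
on polytopes that are not simple, where LICQ fails. Such design spaces are common:
the mixtures of four ingredients, none exceeding one half, form an octahedron.
Second, we obtain the optimal dependence on the degree, which \cite{Bl} leaves
unspecified even on the cube. In particular, a prescribed efficiency is reached at
an order \emph{linear} in $d$. Both improvements come from a degree bound of
independent interest, Theorem~\ref{th:putinar}. Its consequences for designs are in
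Theorem~\ref{th:design}, and Propositions~\ref{pr:corner} and~\ref{pr:linear} show
that they are sharp.

Several ideas in the proofs are borrowed. The stopping scale and the elimination of
one variable are those of Fefferman and Phong \cite{FP}. Bach and Rudi \cite{BR}
obtain rates by truncating smooth sums of squares, and Zhao and Gan \cite{ZG}
convert the logarithm of the size of an analytic certificate into a degree. Squared
kernels, used in Lemma~\ref{le:box}, are the tool of \cite{FF,GKV}. The lower
bounds build on the method of Stengle \cite{St} and on the example of Baldi and
Slot \cite{BS}, whose exact order is announced in \cite{Bl}. What we add is an
induction over the faces and tangent cones of a polyhedral cone, uniform in the
degree, together with a lemma that glues certificates of different scales without
logarithmic loss. No result of \cite{Bl,ZG} is used.

\subsection{Outline of the paper}

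Section~\ref{sec:prelim} fixes the notation and collects some tools.
Section~\ref{sec:main} states the degree bound and derives the rates for designs.
The certificates are constructed in Section~\ref{sec:proof}.
Section~\ref{sec:examples} gives the examples proving sharpness. Two auxiliary
lemmas are proved in the appendix.

\section{Design spaces, moments and certificates}\label{sec:prelim}

\subsection{Locally polyhedral design spaces}

Let $g=(g_1,\dots,g_m)$ be nonzero polynomials, put $g_0=1$, and let
\[
\X=\{x\in\R^n: g_j(x)\ge0,\ j=1,\dots,m\}.
\]
As in \cite{DC}, we assume throughout that $\X$ has nonempty interior and that one
of the $g_j$ is a ball constraint $R^2-\|x\|^2$.

\begin{defn}[Locally polyhedral set]\label{def:lp}
The set $\X$, with its description $g$, is \emph{locally polyhedral} if for each
$x_0\in\X$ there are a real analytic local diffeomorphism
$\Phi:(\R^n,0)\to(\R^n,x_0)$, a set $J\subseteq\{1,\dots,m\}$, linear forms
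$\ell_j$ and positive analytic functions $u_j$ such that, near $0$,
\[
g_j\circ\Phi=u_j\ell_j\quad(j\in J),\qquad
\Phi^{-1}(\X)=\{\ell_j\ge0,\ j\in J\}.
\]
\end{defn}

For a polytope given by affine inequalities, $\Phi$ is a translation. Under LICQ,
one takes the active constraints as coordinates. Adding redundant constraints
preserves the property. The interval, Wynn's polygon, the ring of ellipses and the
moon of \cite[Section 6]{DC} are all locally polyhedral.

\subsection{Approximations of the moment cone}

Write $\R[x]_D$ for the polynomials of degree at most $D$. For real $r\ge1$, let
\[
\Q_r(g)=\Big\{\sum_{j=0}^m g_j\sigma_j:\ \sigma_j\text{ is a sum of squares},\
\deg(g_j\sigma_j)\le2r\Big\}.
\]
For an integer $r$, a linear form $L$ on $\R[x]_{2r}$ is \emph{feasible at order
$r$} if $L(1)=1$ and $L\ge0$ on $\Q_r(g)$. The relaxation of \cite{DC} is
\begin{equation}\label{eq:sdp}
\rho_\delta=\max\big\{\phi_q\big(L(\mathbf F\mathbf F^\top)\big):\
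L\text{ is feasible at order }d+\delta\big\}.
\end{equation}
The \emph{moment vector} of $L$ is $\y=(L(x^\alpha))_{|\alpha|\le2d}$. Because of
the ball constraint, $1$ is an interior point of $\Q_r(g)$ in $\R[x]_{2r}$.

In the \emph{full model}, $\mathbf F=\mathbf v_d$ lists all monomials of degree at
most $d$, and the information matrix is the moment matrix $M_d(\y)$. For this model
and $q\in(-\infty,1)$ we recall the following from
\cite[Sections 4.1 and 4.3]{DC}. The ideal problem and Problem~\eqref{eq:sdp} have
unique optimal moment vectors $\y^\star$ and $\y^\star_\delta$. Their moment
matrices $M_\star$ and $M_\delta$ are positive definite. Their \emph{Christoffel
polynomials} are $p_d^\star=\mathbf v_d^\top M_\star^{q-1}\mathbf v_d$ and
$p_{d,\delta}^\star=\mathbf v_d^\top M_\delta^{q-1}\mathbf v_d$, and the
equivalence theorem gives
\begin{equation}\label{eq:equiv}
0\le p_d^\star\le\tr M_\star^q\quad\text{on }\X.
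\end{equation}

\subsection{Analytic certificates}

On $\CC^N$, $|z|$ is the maximum norm and $\DD_\eta=\{|z|<\eta\}$. The letters $C$
and $c$ denote positive constants that may change from line to line. We use
\emph{Bernstein's inequality} in this form: a polynomial of degree $D$, bounded by
$S$ on a fixed real cube, is bounded by $C^DS$ on a fixed bounded subset of
$\CC^N$. Taking scalar products with unit vectors extends it to vectors of
polynomials, in Euclidean norm, with the same $C$.

\begin{defn}[Certificate]
Let $U\subset\CC^N$ be a polydisc with real center. A function $f$ has a
\emph{certificate of size $S$ on $U$ with weights $g_1,\dots,g_m$} if
\[
f=\sum_{j=0}^m g_j\sum_i b_{ij}^2\quad\text{and}\quad
\sum_{i,j}|b_{ij}|^2\le S\quad\text{on }U,
\]
where $g_0=1$ and the $b_{ij}$ are finitely many holomorphic functions, real at
real points.
\end{defn}

All holomorphic functions below are real at real points. We use three elementary
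rules.
\begin{enumerate}[label=(R\arabic*)]
\item A holomorphic function with positive real part is a square. This applies to
$f+2S$ if $|f|\le S$.
\item If $\operatorname{Re}g_j\le-c$ and $|f|\le S$ on $U$, with $S\ge1$, then
$f=\big(\frac{f+1}2\big)^2+g_j\big(\frac{f-1}{2\sqrt{-g_j}}\big)^2$ is a
certificate of size $CS^2$.
\item A weight that is a fixed nonnegative combination of other weights can be
removed, at the cost of a constant factor in the size.
\end{enumerate}

For $0\le k\le N$, write the points of $\R^{N-k}\times\R^k$ as $z=(w,x)$, and set
\[
\Omega=[-1,1]^{N-k}\times[0,1]^k,\qquad \Delta_t(w,x)=(tw,t^2x).
\]
Let $g_\Omega$ be the list of the polynomials $1-w_i^2$ and $x_i(1-x_i)$. The next
two lemmas are proved in Appendix~\ref{app}.

\begin{lem}[Bounded polynomials]\label{le:box}
If $E$ is a polynomial of degree at most $D\ge1$ and $|E|\le1$ on $\Omega$, then
$7^N+E\in\Q_{3ND}(g_\Omega)$.
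\end{lem}

\begin{lem}[Growth]\label{le:growth}
Let $f$ be holomorphic on $\DD_\eta$, with $|f|\le e^D$ everywhere and $|f|\le1$ at
real points, where $D\ge0$. Then $|f(z)|\le\exp(CD|\operatorname{Im}z|)$ on
$\DD_{\eta/2}$, with $C=C(N,\eta)$.
\end{lem}

\section{The ideal problem and the rate of its approximation}\label{sec:main}

\subsection{The degree bound}

\begin{thm}[Effective Positivstellensatz]\label{th:putinar}
Let $\X$ be locally polyhedral. There is a constant $C$, depending only on $g$,
such that for all $D\ge1$, all $r\ge CD$ and all $f\in\R[x]_D$ with $0\le f\le1$
on~$\X$,
\[
f+C(D/r)^4\in\Q_r(g).
\]
\end{thm}

The proof occupies Section~\ref{sec:proof}. In particular, a nonconstant polynomial
$f$ that is positive on $\X$ belongs to $\Q_r(g)$ as soon as
\[
r\ge C\,\deg f\,\big(\max\nolimits_\X f/\min\nolimits_\X f\big)^{1/4}.
\]
Only the values of $f$ on $\X$ enter this bound. This is what makes the next result
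independent of the regressors.

\subsection{Asymptotics}

\begin{thm}[Rate of convergence]\label{th:design}
Let $\X$ be locally polyhedral. There is a constant $C$, depending only on $g$,
such that the following holds for all $d\ge1$ and $\delta\ge Cd$, with
$\varepsilon=C(d/\delta)^4$.
\begin{enumerate}[label=\alph*)]
\item The moment vector of any feasible form in \eqref{eq:sdp} equals
$(1+\varepsilon)\y^+-\varepsilon\y^-$, where $\y^\pm$ are the moment vectors of two
designs $\xi^\pm$ on $\X$.
\item For all regressors of degree at most $d$ and all $q\in[-\infty,1]$, we have
$\rho\le\rho_\delta\le(1+\varepsilon)\rho$.
\item In the full model, with $d$ and $q\in(-\infty,1)$ fixed,
$\|\y_\delta^\star-\y^\star\|$ and $\|p_{d,\delta}^\star-p_d^\star\|$ are
$O(\delta^{-2})$.
\end{enumerate}
\end{thm}

\begin{proof}
a) Let $L$ be feasible, and let $f\in\R[x]_{2d}$ satisfy $|f|\le1$ on $\X$.
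Theorem~\ref{th:putinar}, applied to $(1\pm f)/2$, gives $|L(f)|\le1+2\varepsilon$.
By the Hahn--Banach and Riesz theorems, $L$ is represented on $\R[x]_{2d}$ by a
signed measure on $\X$ of mass $1$ and total variation at most $1+2\varepsilon$.
Its negative part has mass at most $\varepsilon$. Adding the same measure to both
parts makes their masses $1+\varepsilon$ and $\varepsilon$. By Carath\'eodory's
theorem, each part can be replaced by a finitely supported measure with the same
moments up to order $2d$.

b) By a), $L(\mathbf F\mathbf F^\top)\preccurlyeq(1+\varepsilon)\mathbf M(\xi^+)$.
Since $\phi_q$ is isotonic and positively homogeneous,
$\phi_q(L(\mathbf F\mathbf F^\top))\le(1+\varepsilon)\phi_q(\mathbf M(\xi^+))
\le(1+\varepsilon)\rho$. Every design is feasible, so $\rho\le\rho_\delta$.

c) Let $\psi(M)=q^{-1}\tr M^q$, or $\log\det M$ if $q=0$. This is an increasing
function of $\phi_q(M)$, with gradient $M^{q-1}$. The eigenvalues of its Hessian
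are the divided differences of $t\mapsto t^{q-1}$ at the eigenvalues of $M$. Hence
$\psi$ is strongly concave on bounded convex sets of positive definite matrices.
The $M_\delta$ are bounded by a), and $\psi(M_\delta)\ge\psi(M_\star)$. For an
optimal $L$ we deduce
\[
c\|M_\delta-M_\star\|^2\le\tr\big(M_\star^{q-1}(M_\delta-M_\star)\big)
=L(p_d^\star)-\tr M_\star^q\le\varepsilon\tr M_\star^q,
\]
by a) and \eqref{eq:equiv}. Finally, $M\mapsto M^{q-1}$ is smooth near $M_\star$.
\end{proof}

\section{Constructing the certificates}\label{sec:proof}

We first explain how local analytic certificates produce a polynomial one. We then
construct local certificates on polyhedral cones.

\subsection{Gluing across scales}

\begin{lem}[Gluing]\label{le:glue}
Fix polynomials $g_1,\dots,g_m$ on $\R^N$ and $A\ge1$. Let $r\ge1$, let
$\sigma:[-1,1]^{N-k}\to[1/r,1]$ be $A$-Lipschitz, and put
\[
s(w,x)=\max\{\sigma(w),|x|^{1/2}\}.
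\]
Assume that $|g_j|\le As^2$ on $\Omega$ for $j\ge1$. Let $H$ be a function which,
for every $z\in\Omega$, has a certificate of size $e^{Ars(z)}$ on
$z+\Delta_{s(z)}\DD_{1/A}$ with weights $g_1/s(z)^2,\dots,g_m/s(z)^2$. Then there
is $P\in\Q_{Cr}(g)$ with $|H-P|\le1$ on $\Omega$, where $C$ depends only on $N$,
$g$ and $A$.
\end{lem}

\begin{proof}
\emph{Step 1: a partition of unity made of squares.}
Extend $s$ to $\R^N$ by composing it with the coordinatewise projection onto
$\Omega$. With $\kappa=1/(256A)$, we have $|s(z+\Delta_tu)-s(z)|\le t/8$ for
$|u|\le\kappa$ and $t>0$.

For each integer $\nu\ge1$ there is $\chi_\nu\in C_c^\infty((-\kappa,\kappa)^N)$
with $\int\chi_\nu^2=1$ and $|\partial^\alpha\chi_\nu|\le C(C\nu)^{|\alpha|}$ for
$|\alpha|\le\nu$. Indeed, convolve the indicator of $[-\kappa/2,\kappa/2]^N$ with
$\nu$ mollifiers of radius $\kappa/(4\nu)$, and normalize. These are Ehrenpreis'
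cutoffs, see \cite[Section 1.4]{Ho}. Put
\[
\nu_t=\lceil rt\rceil,\qquad
\varphi_t=(\det\Delta_t)^{-1/2}\chi_{\nu_t}\circ\Delta_t^{-1},\qquad
\Theta_t(z)=\int_{\{s\ge t\}}\varphi_t(z-y)^2\,dy.
\]
Then $\Theta_t=1$ where $s\ge9t/8$, and $\Theta_t=0$ where $s<7t/8$. In particular
$\Theta_t\Theta_{2t}=\Theta_{2t}$. Let $t$ run over the powers of two in
$[1/(4r),1]$. By telescoping,
\[
1=\sum_t\Theta_t(1-\Theta_{2t}),
\]
and the term of index $t$ is supported in $Z_t=\{7t/8\le s\le9t/4\}$.

For each $t$, tile $\R^N$ by a grid of translates $I$ of $\Delta_t[0,\kappa)^N$,
and put $\psi_I(z)=\int_I\varphi_t(z-y)^2dy$. These functions sum to one and their
supports have bounded overlap. Keep the finitely many $I$ for which
$\operatorname{supp}\psi_I$ contains a point $z_I\in Z_t\cap\Omega$. This support
lies in $z_I+\Delta_t\DD_{1/(4A)}$. The certificate at $z_I$ is defined on
$z_I+\Delta_t\DD_{1/(2A)}$. Rewrite it with the weights $g_j/t^2$, and call its
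functions $b_{I,ij}$. Its size is at most $C^{\nu_t}$.

\emph{Step 2: smooth squares.}
Define smooth maps with values in a real Hilbert space by
\[
\beta_{t,j}(z)=\bigoplus_{I,i}\ b_{I,ij}(z)\
\mathbf 1_{\{s\ge t\}}\varphi_t(z-\cdot)\otimes
\mathbf 1_{\{s<2t\}}\varphi_{2t}(z-\cdot)\otimes
\mathbf 1_I\,\varphi_t(z-\cdot),
\]
where each tensor factor lies in $L^2(\R^N)$. They are supported in $Z_t$, and
\begin{equation}\label{eq:smooth}
H=\sum_t\Big(\|\beta_{t,0}\|^2+\sum_{j\ge1}\frac{g_j}{t^2}\|\beta_{t,j}\|^2\Big)
\quad\text{on }\Omega.
\end{equation}
Fix $\beta=\beta_{t,j}$ and $\nu=\nu_t$. Let $[\beta]_z$ be the sum of the norms of
the Taylor coefficients of order at most $\nu$ of $u\mapsto\beta(z+\Delta_tu)$ at
$0$. This quantity is submultiplicative under tensor products. For each cutoff
factor it is at most $C\sum_\alpha(C\nu)^{|\alpha|}/\alpha!\le C^\nu$, because
$\nu\le\nu_{2t}\le2\nu$. For the vector $(b_{I,ij})_i$ and
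$z\in\operatorname{supp}\psi_I$, it is at most $C^\nu$ by Cauchy's inequalities.
Bounded overlap now gives $[\beta]_z\le C^\nu$ for all $z$.

Parametrize $\Omega$ by the periodic map $\Psi$ given by $w_i=\cos\theta_i$ and
$x_i=(1-\cos\theta_{N-k+i})/2$. Suppose that $\Psi(\theta)\in Z_t$. Then
$|x|\le Ct^2$, so $|\sin\theta_{N-k+i}|\le Ct$. Therefore the holomorphic map
\[
\zeta\mapsto\Delta_t^{-1}\big(\Psi(\theta+t\zeta)-\Psi(\theta)\big)
\]
is bounded by $C$ on $\DD_1$. Substitute it in the Taylor polynomial of order $\nu$
of $u\mapsto\beta(\Psi(\theta)+\Delta_tu)$. The result is bounded by $C^\nu$ on
$\DD_1$, and it agrees with $\beta\circ\Psi(\theta+t\zeta)$ to order $\nu$ at
$\zeta=0$. Since $\nu/t\le5r$, Cauchy's inequalities give
\begin{equation}\label{eq:deriv}
\|\beta\circ\Psi\|\le C^\nu,\qquad
\|\partial_i^\nu(\beta\circ\Psi)\|\le\nu!\,t^{-\nu}C^\nu\le(Cr)^\nu.
\end{equation}

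\emph{Step 3: polynomial squares.}
Put $\omega=1+(s\circ\Psi)/t$ and $\|h\|_\omega=\sup_\theta\omega(\theta)\|h(\theta)\|$.
The function $\omega$ is bounded by $4$ on the support of $\beta\circ\Psi$, so
\eqref{eq:deriv} also holds in this norm. Let $M\ge r$ be an integer. Since
$s\circ\Psi$ is $C$-Lipschitz and $1/t\le4M$,
\[
\omega(\theta)\le\omega(\theta')\,(1+CM|\theta-\theta'|).
\]
Let $\mathcal J_i$ be convolution in $\theta_i$ with the Jackson kernel of degree
at most $M$. This kernel is even and nonnegative, has mass one, and has second
moment $O(M^{-2})$. Consequently
\[
\|\mathcal J_ih\|_\omega\le C\|h\|_\omega,\qquad
\|(1-\mathcal J_i)h\|_\omega\le CM^{-1}\|\partial_ih\|_\omega.
\]
The operators $V_i=1-(1-\mathcal J_i)^\nu$ thus have norm at most $C^\nu$, and
$\|(1-V_i)h\|_\omega\le(C/M)^\nu\|\partial_i^\nu h\|_\omega$. The function
$V_1\cdots V_N(\beta\circ\Psi)$ is a trigonometric polynomial, even and of degree
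at most $M$ in each variable. It therefore equals $P_{t,j}\circ\Psi$ for a
Hilbert-valued polynomial $P_{t,j}$ of degree at most $NM$. By telescoping and
\eqref{eq:deriv}, $\|(\beta-P_{t,j})\circ\Psi\|_\omega\le(Cr/M)^\nu$. Hence
\[
(1+s/t)^2\,\big|\|\beta_{t,j}\|^2-\|P_{t,j}\|^2\big|\le(Cr/M)^{\nu_t}
\quad\text{on }\Omega.
\]
The coefficients of $P_{t,j}$ span a finite-dimensional space, so $\|P_{t,j}\|^2$
is a sum of squares. Define $P$ by replacing $\beta_{t,j}$ with $P_{t,j}$ in
\eqref{eq:smooth}. As $|g_j|/t^2\le A(s/t)^2$, we get
$|H-P|\le C\sum_t(Cr/M)^{\nu_t}$ on $\Omega$. Each positive integer occurs at most
three times among the $\nu_t$. The bound is thus at most $1$ when $M/r$ is a large
enough constant.
\end{proof}

\subsection{Polyhedral cones}

\begin{prop}[Local certificates]\label{pr:cone}
Let $\ell_1,\dots,\ell_m$ be linear forms on $\R^N$, let
$\Gamma=\{\ell_1\ge0,\dots,\ell_m\ge0\}$, and let $B\ge1$. There is $A\ge1$ with
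the following property. Let $r\ge D\ge1$ be real, and let $f$ be holomorphic on
$\DD_{1/B}$, with
\[
|f|\le e^{BD}\ \text{ on }\DD_{1/B},\qquad
0\le f\le B\ \text{ on }\Gamma\cap\DD_{1/B}.
\]
Then $f+A(D/r)^4$ has a certificate of size $e^{Ar}$ on $\DD_{1/A}$ with weights
$\ell_1,\dots,\ell_m$.
\end{prop}

\begin{proof}
Let $k$ be the rank of the $\ell_j$. We argue by induction on $N+k$, for all $B$ at
once. If $N=0$, then $f$ is a nonnegative constant. Let $N\ge1$, and discard the
forms that are zero. No constant below depends on $f$, $D$ or $r$.

\emph{Step 0: reduction to a cone with interior.}
If $\Gamma$ has empty interior, some $\ell_i$ vanishes on it. Let $\pi$ be a
projection onto $\ker\ell_i$. By Farkas' lemma, $-\ell_i$ and the $\ell_j\circ\pi$
are nonnegative combinations of the $\ell_j$. On a fixed polydisc,
$f=f\circ\pi+\ell_ih$ with $|h|\le e^{CD}$. Apply the induction hypothesis on
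$\ker\ell_i$, write $4h=(h+1)^2-(h-1)^2$, and conclude by (R3).

Assume from now on that $\Gamma$ has interior points. Choose linear coordinates
$(w,x)$ in which $x_1,\dots,x_k$ are $k$ of the $\ell_j$. Then the $\ell_j$ depend
only on $x$, and $\Gamma=\R^{N-k}\times K$ with $K\subseteq\R_+^k$.

\emph{Step 1: the scale function.}
The cone $K$ contains a basis $\mathbf k_1,\dots,\mathbf k_k$ of $\R^k$. Apply
Lemma~\ref{le:growth} to $(w,\zeta)\mapsto f(w,\sum_i\zeta_i^2\mathbf k_i)/B$. It
gives
\begin{equation}\label{eq:growth}
|f(w,x)|\le B\exp\big(CD(|\operatorname{Im}w|+|x|^{1/2})\big)
\end{equation}
on a fixed complex neighborhood of $0$. After a fixed homothety, we may assume that
\eqref{eq:growth} and the hypotheses on $f$ hold on $\DD_{10}$.

Give a multi-index $\alpha=(\alpha',\alpha'')\in\mathbb N^{N-k}\times\mathbb N^k$
the order $\wt\alpha=|\alpha'|+2|\alpha''|$. Let $a\in[-1,1]^{N-k}$. By
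\eqref{eq:growth}, $|f(a+u,v)|$ is at most a constant $C_0$ when $|u|\le3/D$ and
$|v|\le9/D^2$. Put $F=f/(C_0D^4)$ and expand
$F(a+u,v)=\sum_\alpha F_\alpha(a)(u,v)^\alpha$. Cauchy's inequalities give
\begin{equation}\label{eq:coef}
|F_\alpha(a)|\le3^{-\wt\alpha}D^{\wt\alpha-4}.
\end{equation}
Define
\[
\sigma(a)=\max\Big\{\frac1r,\ \max_{\wt\alpha\le3}|F_\alpha(a)|^{1/(4-\wt\alpha)}\Big\}
\in\Big[\frac1r,\frac1D\Big].
\]
For $\wt\alpha\le3$, the derivative $\partial F_\alpha/\partial a_i$ is
$\alpha_i+1$ times a coefficient of order $\wt\alpha+1$. It is thus bounded by
$4\sigma^{3-\wt\alpha}$, where we use \eqref{eq:coef} if $\wt\alpha=3$. So each
term in the definition of $\sigma$ has partial derivatives bounded by $4$ wherever
it attains the maximum. Hence $\sigma$ is $4N$-Lipschitz. Let $s$ be the associated
function of Lemma~\ref{le:glue}.

Fix $z=(a,x)\in\Omega$, write $s=s(z)$, and put
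\[
r'=rs\ge1,\qquad v_0=x/s^2\in[0,1]^k,\qquad G(u,v)=s^{-4}F(a+su,s^2v).
\]
The function $G$ is holomorphic on $\DD_2$ and nonnegative on $\Gamma\cap\DD_2$. If
$s\le1/D$, its Taylor coefficients satisfy
\begin{equation}\label{eq:G}
|G_\alpha|\le1\quad(\wt\alpha\le3),\qquad
|G_\alpha|\le3^{-\wt\alpha}\quad(\wt\alpha\ge4),
\end{equation}
so that $|G|\le C$ on $\DD_2$. Steps 2 and 3 provide constants $A_1$ and $\eta$,
independent of $z$, such that
\begin{equation}\label{eq:claim}
G+A_1r'^{-4}\text{ has a certificate of size }e^{A_1r'}\text{ on }(0,v_0)+\DD_\eta.
\end{equation}

\emph{Step 2: near the apex of $K$.}
Suppose that $s=\sigma(a)$. We construct a certificate of size $e^{Cr'}$ for
$G+Cr'^{-4}$ on a fixed polydisc $\DD_{\eta_1}$, with $\eta_1\le1$. If $s=1/r$,
then $r'=1$ and (R1) suffices.

Otherwise $G$ belongs to the set $\mathcal G$ of real power series that satisfy
\eqref{eq:G}, have $\max_{\wt\alpha\le3}|G_\alpha|=1$, and are nonnegative on
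$\Gamma\cap\DD_2$. This set is compact for uniform convergence on $\DD_2$. It is
therefore enough to treat all $r'\ge1$ and all $G\in\mathcal G$ close to a given
$G^0\in\mathcal G$, with constants depending on $G^0$.

The nonzero part of $G^0$ of lowest order has order at most $3$. It is nonnegative
on $\Gamma$, because $\Gamma$ is invariant under $\Delta_t$. A part of odd order is
odd in $u$, so this lowest order is $0$ or $2$. In the second case the part is
$h(u)+\lambda(v)$, where $h$ is a positive semidefinite quadratic form and
$\lambda=dG^0(0)$ is a linear form, nonnegative on $\Gamma$. There are three cases.

\smallskip
(i) \emph{$G^0(0)>0$.} Then $G$ is a square on a fixed polydisc, by (R1).

\smallskip
(ii) \emph{$h\ne0$.} We may assume that $\partial_{u_1}^2G^0(0)>0$, and we have
$\partial_{u_1}G^0(0)=0$. Let $y$ denote the variables other than $u_1$. For $G$
near $G^0$, the implicit function theorem solves $\partial_{u_1}G=0$ by a small
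holomorphic function $u_1=T(y)$ on a fixed polydisc. Taylor's formula gives
\[
G(u_1,y)=G(T(y),y)+(u_1-T(y))^2\,S(u_1,y),
\]
with $S$ close to $\frac12\partial_{u_1}^2G^0(0)$. The last term is a bounded
square. The first is bounded, and nonnegative on $\R^{N-k-1}\times K$ near $0$.
Apply to it the induction hypothesis, with $(1,r')$ in place of $(D,r)$.

\smallskip
(iii) \emph{$\lambda\ne0$.} Consider the face $\Gamma'=\Gamma\cap\ker\lambda$. Let
$J$ index the forms $\ell_j$ that vanish on $\Gamma'$, and let
$W=\bigcap_{j\in J}\ker\ell_j$. Choose $\mathbf e\in\Gamma'$ with
$\ell_i(\mathbf e)>0$ for all $i\notin J$. For small $\tau>0$, the form
$\lambda-\tau\sum_{j\in J}\ell_j$ is nonnegative on a finite set of generators of
$\Gamma$, and it vanishes at $\mathbf e$. Farkas' lemma then gives
\[
\lambda=\sum_{j\in J}\mu_j\ell_j\quad\text{with all }\mu_j>0.
\]
In particular $W$ is a proper subspace and $\Gamma'=\Gamma\cap W$.

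We now project $\Gamma$ onto its face; such projections are classical \cite{BLP}.
Let $\pi_0$ be any projection onto $W$, and put
$\pi=\pi_0+\Lambda\lambda(\cdot)\mathbf e$, which is again a projection onto $W$.
For $i\notin J$, the form $\ell_i\circ\pi_0-\ell_i$ vanishes on $W$, so it equals
$\sum_{j\in J}c_{ij}\ell_j$ for some real $c_{ij}$. Thus
\[
\ell_i\circ\pi=\ell_i+\sum_{j\in J}\big(c_{ij}+\Lambda\ell_i(\mathbf e)\mu_j\big)\ell_j.
\]
Fix $\Lambda$ so large that all these coefficients are nonnegative. Apply the
induction hypothesis to $G|_W$ with the parameters $(1,r')$, compose with $\pi$,
and use (R3). This gives a certificate for $G\circ\pi+Cr'^{-4}$.

It remains to treat $G-G\circ\pi$. Since $1-\pi$ vanishes on $W$, we can write
$y-\pi y=\sum_{j\in J}\ell_j(y)\mathbf e_j$ with fixed vectors $\mathbf e_j$. As
$\lambda\circ\pi=0$,
\[
G(y)-G(\pi y)=\sum_{j\in J}\ell_j(y)\Big(\mu_j+
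\int_0^1\big(dG(\pi y+t(y-\pi y))-\lambda\big)\mathbf e_j\,dt\Big).
\]
For $G$ near $G^0$ and $y$ in a fixed small polydisc, the $j$th integral has
modulus at most $\mu_j/2$. Each bracket is then a bounded square, by (R1).

\smallskip
This completes the construction on $\DD_{\eta_1}$. If $|v_0|\le\eta_1/2$, then
$|x|<s^2$, which forces $s=\sigma(a)$. So \eqref{eq:claim} holds for these $v_0$.

\emph{Step 3: away from the apex.}
Let $|v_0|\ge\eta_1/2$. Put $D'=\max\{1,Ds\}\le r'$ and $\widetilde G=D'^4G$. Then
\[
|\widetilde G|\le e^{CD'}\ \text{ on }\DD_2,\qquad
0\le\widetilde G\le C\ \text{ on }\Gamma\cap\DD_2.
\]
For $s\le1/D$ this follows from \eqref{eq:G}. For $s>1/D$ we have
$\widetilde G=f(a+su,s^2v)/C_0$, and it follows from \eqref{eq:growth} and the
hypothesis on $f$.

Let $v_1$ be a point of the compact set $\{v\in[0,1]^k:|v|\ge\eta_1/2\}$. If
$v_1\notin K$, some $\ell_j$ is negative at $v_1$, and (R2) applies near $(0,v_1)$.
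If $v_1\in K$, the forms vanishing at $v_1$ define $\Gamma$ near $(0,v_1)$. Their
rank is less than $k$, since $v_1\ne0$. So the induction hypothesis applies to the
translate of $\widetilde G$, with the parameters $(D',r')$. In both cases
$\widetilde G+C(D'/r')^4$ has a certificate of size $e^{Cr'}$ on a fixed polydisc
centered at $(0,v_1)$. Divide by $D'^4$, extract a finite subcover, and choose
$\eta\le\eta_1/2$ below its Lebesgue number. This proves \eqref{eq:claim}.

\emph{Step 4: gluing.}
Let $H=r^4F+A_1$. Multiply \eqref{eq:claim} by $r'^4$ and return to the variables
$(w,x)$, in which the weights become $\ell_j/s^2$. Moreover
$|\ell_j|\le C|x|\le Cs^2$ on $\Omega$. Lemma~\ref{le:glue} therefore yields
$P\in\Q_{Cr}(\ell)$ with $|H-P|\le1$ on $\Omega$.

Since $|H|\le e^{Cr}$ on $\DD_{10}$, a Taylor polynomial $H_1$ of $H$, of degree at
most $Cr$, satisfies $|H-H_1|\le1$ on $\DD_2$. Lemma~\ref{le:box}, applied to
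$(H_1-P)/2$, gives
\[
H_1+C\in\Q_{Cr}(\ell,g_\Omega).
\]
All the weights in this representation are at least $c$ on a fixed cube inside
$\Gamma\cap\Omega$. The vector of the polynomials being squared is thus bounded by
$e^{Cr}$ on that cube, and then on $\DD_1$ by Bernstein's inequality. On
$\DD_{1/2}$ the functions $1-w_i^2$, $1-x_i$ and $H-H_1+2$ are bounded squares, and
each $x_i$ is one of the $\ell_j$. Hence $H+C$ has a certificate of size $e^{Cr}$
on $\DD_{1/2}$ with weights $\ell_j$. Multiplying by $C_0(D/r)^4$ finishes the
induction.
\end{proof}

\subsection{Proof of Theorem~\ref{th:putinar}}

Rescale so that $R=1$, and let $\Omega=[-1,1]^n$. Each $1-x_i^2$ is the ball
constraint plus a sum of squares, so $\Q_r(g_\Omega)\subseteq\Q_r(g)$. Since $\X$
contains a cube, Bernstein's inequality gives $|f|\le e^{CD}$ on $\DD_2$.

Let $r\ge D$ and $x_0\in\Omega$. Then $f+C(D/r)^4$ has a certificate of size
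$e^{Cr}$, with weights $g_j$, on a fixed polydisc centered at $x_0$. For
$x_0\notin\X$ this is (R2). For $x_0\in\X$, apply Proposition~\ref{pr:cone} to
$f\circ\Phi$, write $\ell_j=(g_j\circ\Phi)(u_j^{-1/2})^2$, and compose with the
holomorphic extension of $\Phi^{-1}$.

By compactness the constants can be chosen independently of $x_0$. Thus
$H=(r/D)^4f+C$ satisfies the hypotheses of Lemma~\ref{le:glue} with $k=0$ and
$\sigma=1$. Let $P$ be the polynomial it provides. Lemma~\ref{le:box}, applied to
$H-P$, gives $H+7^n\in\Q_{Cr}(g)$. Hence $f+C(D/r)^4\in\Q_{Cr}(g)$ for all real
$r\ge D$. Replacing $r$ by $r/C$ proves the theorem.\qed

\begin{rem}[Equality constraints]
The interior of $\X$ served only to bound $f$ on $\DD_2$. Without it, the same
proof gives $f+C_fr^{-4}\in\Q_r(g)$ for each fixed $f\ge0$ on $\X$ and all large
$r$. Definition~\ref{def:lp} allows pairs $\pm g_j$, so this includes the LICQ rate
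of \cite{Bl} on sets such as the sphere.
\end{rem}

\section{Examples}\label{sec:examples}

We give two examples. The first shows that the order $(d/\delta)^4$ is exact. The
second shows that the rates in $\delta$ are attained by ordinary linear regression.
We write $T_\nu$ for the Chebyshev polynomials.

\subsection{Design spaces with a corner}

Scale $g_1$ and $g_2$ so that they are at most $1$ on $\X$. For an integer
$\nu\ge1$, put
\[
S_\nu(a)=\tfrac12\big(1-T_\nu(1-2a)\big),\qquad f_\nu=S_\nu(g_1)S_\nu(g_2).
\]
Since $S_\nu(\sin^2\theta)=\sin^2\nu\theta$, we have
$0\le S_\nu(a)\le\min\{1,\nu^2a\}$ on $[0,1]$. Note that $f_1=g_1g_2$.

\begin{lem}[Obstruction]\label{le:obs}
Suppose that a real analytic map $\gamma$, defined near $0\in\R^2$, satisfies
$g_1(\gamma(a,b))=a$, $g_2(\gamma(a,b))=b$ and $g_j\circ\gamma\ge0$ for $j\ge3$.
Let $h$ be a polynomial with $h\circ\gamma=0$. There is $\lambda>0$ such that, for
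all integers $\nu\ge1$ and $r\ge\nu/\lambda$, some form $L$ feasible at order $r$
satisfies
\[
L(f_\nu+h)+\lambda\nu^4r^{-2}L(g_1+g_2)\le-\lambda(\nu/r)^4.
\]
\end{lem}

\begin{proof}
For small $\lambda$, the polynomial
$f_\nu+h+\lambda\nu^4(r^{-2}(g_1+g_2)+r^{-4})$ has degree at most $2r$. It suffices
to show that it lies outside $\Q_r(g)$. Indeed, a separating form is positive at
the interior point $1$, so it can be normalized.

Suppose instead that this polynomial equals $\sum_jg_j\sigma_j\in\Q_r(g)$ along a
sequence with $\nu/r\le\lambda\to0$. The set $\X$ contains a closed cube on which
all $g_j$ are positive. By Bernstein's inequality, $|\sigma_j|\le e^{Cr}$ on any
fixed bounded complex set. Evaluate the identity at $\gamma(a/r^2,b/r^2)$ and
multiply by $(r/\nu)^4$. With $\widetilde S(a)=(r/\nu)^2S_\nu(a/r^2)$, we get
\[
\widetilde S(a)\widetilde S(b)+\lambda(1+a+b)=\tau_0+a\tau_1+b\tau_2.
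\]
The $\tau_i$ are holomorphic and bounded by $e^{Cr}$ on $\DD_{cr^2}$, and
nonnegative at its real points. For real $a,b\in[1,cr^2)$, the identity gives
$\tau_i\le(1+a)(1+b)$. Therefore
\[
\tau_i(1+r^2\zeta_1^2,\,1+r^2\zeta_2^2)
\Big(\frac{\sin r\zeta_1}{r\zeta_1}\Big)^2\Big(\frac{\sin r\zeta_2}{r\zeta_2}\Big)^2
\]
is bounded by $e^{Cr}$ on a fixed polydisc, and by $9$ at its real points. By
Lemma~\ref{le:growth} it is bounded by $C$ for $|r\zeta|\le\sqrt2$. There the last
two factors stay away from zero. Hence $|\tau_i|\le C$ on $\DD_1$.

As $\nu/r\to0$, we have $\widetilde S(a)\to a$. Montel's theorem yields a limit
identity $ab=\tau_0+a\tau_1+b\tau_2$ with analytic $\tau_i\ge0$ on $(-1,1)^2$. Then
$\tau_0(0)=0$, so $\nabla\tau_0(0)=0$. This forces $\tau_1(0)=\tau_2(0)=0$, and so
$\nabla\tau_1(0)=\nabla\tau_2(0)=0$. Thus $\tau_0=ab$ up to terms of degree at
least three, which contradicts $\tau_0\ge0$.
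\end{proof}

A \emph{corner} is a point of $\X$ at which exactly two constraints vanish, with
independent gradients. Every polytope of dimension at least two has one, when it is
described by its facets and a ball containing it in its interior.

\begin{prop}[Sharpness in $d$ and $\delta$]\label{pr:corner}
Suppose that $\X$ has a corner. For every $d\ge C$ there is a regression model of
degree at most $d$ such that $\rho=1$ and $\rho_\delta\ge1+c(d/\delta)^4$ for all
$\delta\ge Cd$ and all $q$. The constants depend only on $g$.
\end{prop}

\begin{proof}
Let $g_1,g_2$ be the two constraints. The implicit function theorem provides
$\gamma$. Take $h=0$, $\nu=\lfloor d/\deg(g_1g_2)\rfloor$, and the single regressor
$\mathbf f=1-f_\nu$. It takes values in $[0,1]$ on $\X$ and equals $1$ at the
corner, so $\rho=1$. With $r=d+\delta$, Lemma~\ref{le:obs} gives
$\rho_\delta\ge L(\mathbf f^2)\ge L(\mathbf f)^2\ge1+\lambda(\nu/r)^4$.
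\end{proof}

\begin{rem}[Products of two constraints]
The polynomials $f_\nu$ also show that Theorem~\ref{th:putinar} is sharp on these
sets. The case $\nu=1$ gives the lower bound $cr^{-4}$ for $g_1g_2$ at any corner.
This bound is announced for the square in \cite{Bl}, where its extension to
transversal pairs of constraints is reported as a conjecture of Baldi and
Ko\v{c}vara.
\end{rem}

\subsection{Linear regression in three factors}

Let $\X\subset\R^3$ be defined by
\[
g_1=1-x_1^2,\quad g_2=1-x_2^2,\quad g_3=2-x_3^2-x_1^2x_2^2,\quad g_4=4-\|x\|^2.
\]
The polynomial $p^\star=3-\|x\|^2=g_1g_2+g_3$ is nonnegative on $\X$, so $g_4$ is
never active. Where $g_3$ is active we have $|x_3|\ge1$. Hence LICQ holds.

Take the full model with $d=1$. For every feasible $L$, with moment matrix $M$,
\begin{equation}\label{eq:trace}
\phi_q(M)\le\tfrac14\tr M=1-\tfrac14L(p^\star).
\end{equation}
The factorial design, uniform on $\{\pm1\}^3$, has moment matrix $\mathrm{Id}$. It
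is therefore optimal, and $\rho=1$.

\begin{prop}[Exact rates]\label{pr:linear}
In this example, for each $q\in(-\infty,1)$ and as $\delta\to\infty$,
\[
\rho_\delta-\rho\asymp\delta^{-4},\qquad
\|\y_\delta^\star-\y^\star\|\asymp\|p_{1,\delta}^\star-p_1^\star\|\asymp\delta^{-2}.
\]
In particular, finite convergence fails.
\end{prop}

\begin{proof}
The upper bounds are in Theorem~\ref{th:design}. Let $r=1+\delta$, and apply
Lemma~\ref{le:obs} with $\nu=1$, $h=g_3$ and
\[
\gamma(a,b)=\big(\sqrt{1-a},\ \sqrt{1-b},\ \sqrt{2-(1-a)(1-b)}\big).
\]
We obtain $L(p^\star)+\lambda r^{-2}L(g_1+g_2)\le-\lambda r^{-4}$.
Theorem~\ref{th:putinar} gives $L(p^\star)\ge-Cr^{-4}$, so $0\le L(g_i)\le Cr^{-2}$
for $i=1,2$. Average $L$ over the sign changes of the variables. Its moment matrix
becomes $\mathrm{Id}+Y$, where
\[
Y=\operatorname{diag}\big(0,\,-L(g_1),\,-L(g_2),\,L(g_1+g_2-p^\star)\big).
\]
Thus $\|Y\|\le Cr^{-2}$ and $\tr Y\ge\lambda r^{-4}$. Mixing $L$ with the factorial
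design gives, for $0\le t\le1$,
\[
\rho_\delta\ge\phi_q(\mathrm{Id}+tY)\ge1+(t\lambda/4-Ct^2)r^{-4}.
\]
A small fixed $t$ yields $\rho_\delta\ge1+cr^{-4}$.

Now let $L$ be optimal. By \eqref{eq:trace},
$L(g_1g_2)\le L(p^\star)\le-cr^{-4}$. For odd $\nu$, define a polynomial $P$ of
degree $\nu$ by
\[
P(t^2)=t\int_0^t\frac{T_\nu(u)^2}{u^2}\,du\ \Big/\int_0^1\frac{T_\nu(u)^2}{u^2}\,du.
\]
The denominator is at least $c\nu$, and the integral over $[t,1]$ is at most $1/t$.
So $E(a)=a-P(a)^2$ satisfies $E(a)\ge0$ and $E(a)^2\le C\nu^{-2}a$ on $[0,1]$.
Consider the identity
\begin{align*}
2g_1g_2+C\nu^{-2}(g_1+g_2)={}&2P(g_1)^2g_2+2E(g_1)P(g_2)^2+\big(E(g_1)+E(g_2)\big)^2\\
&+\sum_{i=1,2}\big(C\nu^{-2}g_i-E(g_i)^2\big).
\end{align*}
Each term on the right is a square times a polynomial in $x_1$ alone or $x_2$ alone
that is nonnegative on $[-1,1]$. By the Markov--Luk\'acs theorem, the sum lies in
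$\Q_{C\nu}(g)$. Take the largest odd $\nu$ with $C\nu\le r$ and apply $L$. This
gives $L(g_1+g_2)\ge cr^{-2}$. Since $g_1+g_2$ vanishes on $\{\pm1\}^3$, we get
$\|\y_\delta^\star-\y^\star\|\ge cr^{-2}$.

Finally, the linear map $M\mapsto\mathbf v_1^\top M\mathbf v_1$ is injective on
symmetric matrices, and $M\mapsto M^{q-1}$ is a local diffeomorphism at
$\mathrm{Id}$. The lower bound therefore passes to the Christoffel polynomials.
\end{proof}

\section{Conclusion}

On polytopes, and on all locally polyhedral design spaces, a relaxation order
$O(d\,\varepsilon^{-1/4})$ gives the optimal value up to a factor $1+\varepsilon$,
for all regressors of degree $d$ and all of Kiefer's criteria. In the presence of a
corner this order is necessary. Singular design spaces, such as the folium of
\cite{DC}, are not covered, and for them we do not improve on \cite{Bl,ZG}. Our
constants are not explicit. The lower bound in $d$ uses a special regressor, and it
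remains open whether the full model of large degree converges faster.

\appendix
\section{Proofs of Lemmas~\ref{le:box} and~\ref{le:growth}}\label{app}

\begin{proof}[Proof of Lemma~\ref{le:box}]
We may assume that $D$ is an integer and, after an affine change of variables, that
$\Omega=[-1,1]^N$. Let $\mu$ be the arcsine probability measure on $[-1,1]$, and put
\[
U(x,y)=\frac1{\sqrt D}\sum_{i=1}^D\big(2T_i(x)T_i(y)-T_{2i}(y)\big),\qquad
V(x,y)=\frac1{\sqrt D}\Big(1+2\sum_{i=1}^{3D}T_i(x)T_i(y)\Big).
\]
We have $U(x,x)=\sqrt D$, and $\sqrt D\,V$ is the reproducing kernel of the
polynomials of degree at most $3D$ in $L^2(\mu)$. Let $\mathbf U$ and $\mathbf V$
be the $N$-fold tensor products of these kernels. Then
\[
E(x)=\int E(y)\,\mathbf U(x,y)\mathbf V(x,y)\,d\mu^{\otimes N}(y).
\]
The polynomials $S_U=\int U^2d\mu(y)$ and $S_V=\int V^2d\mu(y)$ are sums of squares
of degree at most $6D$. By orthogonality, $S_U\le9/2$ and $S_V\le7$ on $[-1,1]$.
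Integrating
\[
\frac{1+E(y)}4(\mathbf U+\mathbf V)^2+\frac{1-E(y)}4(\mathbf U-\mathbf V)^2
\]
in $y$ shows that $E+\frac12\prod_iS_U(x_i)+\frac12\prod_iS_V(x_i)$ is a sum of
squares. For $S=S_U$ or $S_V$, the Markov--Luk\'acs theorem gives
$7-S\in\Q_{3D}(1-x^2)$. Hence
\[
7^N-\prod_iS(x_i)=\sum_i7^{N-i}\big(7-S(x_i)\big)\prod_{j<i}S(x_j)\in\Q_{3ND}(g_\Omega).
\]
Adding half of each of these two expressions to the previous sum of squares proves
the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:growth}]
In the upper or lower half of the disc of radius $\eta$, the harmonic measure of
the semicircle at a point $\zeta$ with $|\zeta|\le\eta/2$ is at most
$C|\operatorname{Im}\zeta|$. By the two-constants theorem, a holomorphic function
of one variable bounded by $e^D$ on the disc, and by $e^b$ with $b\ge0$ on the real
diameter, is bounded by $\exp(b+CD|\operatorname{Im}\zeta|)$ at $\zeta$. Apply this
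to each variable in turn.
\end{proof}

\end{document}
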